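\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exponential approximation]{Exponential approximation and a linear interpolation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Belov, Borichev, and Kuznetsov that a typical function in $L^2[-\pi,\pi]$ expands in a Riesz sequence of exponentials of Beurling--Malliavin density less than $1$. The frequencies are obtained from a linear system, which is solved by a Neumann series.
\end{abstract}

\maketitle

\section{Introduction and main result}

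A small perturbation of the integer frequencies turns the trigonometric system into another Riesz basis of $L^2[-\pi,\pi]$, see \cite{DE,Y}. If the function to be expanded is known in advance, one may try to choose the perturbation so that many of its coefficients vanish. Belov, Borichev, and Kuznetsov \cite{BBK} showed that a random function can indeed be expanded using a set of frequencies of density less than $1$.

Their model is as follows. Fix a decreasing function $\omega:[0,\infty)\to(0,\infty)$ such that, for some $\delta>0$,
\begin{equation}
\omega\in L^2(\mathbb R_+),\qquad x\omega(x)\ge\delta\quad(x\ge1).
\label{om}
\end{equation}
Take independent standard complex Gaussian variables $\zeta_n$, $n\in\mathbb Z$, and define $f$ by its Fourier coefficients:
\begin{equation}
\widehat f(n)=\frac1{2\pi}\int_{-\pi}^{\pi}f(t)e^{-int}\,dt=\zeta_n\omega(|n|),\qquad n\in\mathbb Z.
\label{model}
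\end{equation}
The sum $\sum_n|\widehat f(n)|^2$ has finite expectation, so $f\in L^2[-\pi,\pi]$ almost surely.

\begin{theorem}
There is an absolute constant $\varepsilon>0$ with the following property. If $\omega$ is as above and $f$ is given by \eqref{model}, then almost surely there is a set $\Lambda\subset\mathbb R$ such that
$$
D_{BM}(\Lambda)=D(\Lambda)<1-\varepsilon,
$$
the system $\{e^{i\lambda t}:\lambda\in\Lambda\}$ is a Riesz basis of its closed linear span in $L^2[-\pi,\pi]$, and
$$
f(t)=\sum_{\lambda\in\Lambda}a_\lambda e^{i\lambda t},\qquad (a_\lambda)\in\ell^2(\Lambda),
$$
where the series converges in $L^2[-\pi,\pi]$.
\label{main}
\end{theorem}

Here $D(\Lambda)=\lim_{R\to\infty}\card(\Lambda\cap[-R,R])/(2R)$, and $D_{BM}$ is the Beurling--Malliavin density \cite{BM}, whose definition is recalled in Section~\ref{sec3}. Theorem~\ref{main} contains \cite[Theorem 1]{BBK}, where it is also assumed that $\omega(2x)\ge\delta\omega(x)$. We do not need this assumption.

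The proof in \cite{BBK} interpolates the Fourier coefficients by a sum of Cauchy kernels, whose poles and residues are found by a non-linear iteration. The expansion is then derived from the Beurling--Malliavin multiplier theorem, a completeness theorem for mixed systems, and Avdonin's theorem. (A shortcut for this second step is indicated in \cite[Remark 10]{BBK}.)

Our observation is that the problem is linear in suitable unknowns. Put $v_n=(-1)^n\widehat f(n)$. Instead of the frequencies, we look for small real numbers $q_n$, and take as the frequencies the zeros of
$$
\sin\pi x\cdot\Bigl(1+\sum_n\frac{q_n}{x-n}\Bigr).
$$
There is one such zero near each integer. If $q_m=0$, then $m$ is itself a frequency, and the corresponding coefficient of $f$ vanishes as soon as
\begin{equation}
\sum_{n\ne m}q_n\frac{v_n-v_m}{m-n}=v_m.
\label{sys}
\end{equation}
It therefore suffices to solve the linear equations \eqref{sys} for all $m$ in a set of positive density. This takes one $5\times5$ matrix and a Neumann series. The only non-trivial result we quote is the law of the iterated logarithm for Bernoulli trials.

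Several ideas are borrowed. From \cite{BBK} we keep the use of sparse blocks on which the coefficients are close to a fixed pattern, the cancellation which makes distant blocks interact quadratically, the removal of the places where $\omega$ drops quickly, and the computation of $D_{BM}$. Equations of the form \eqref{sys} are classical in finite rational interpolation, where the $q_n$ are called barycentric weights and the matrix of divided differences is called the Loewner matrix \cite{AA,SW}. Barycentric interpolation was used in \cite{PPD} to recover finite non-harmonic sums from their Fourier coefficients. Exponential systems were built from the zeros of functions $\sin\pi z\sum_n c_n/(z-n)$ in \cite{BBB}, for another purpose.

\subsection*{Outline of the paper} In Section~\ref{sec2} we select a random set $M$ of positive density (Lemma~\ref{good}) and solve \eqref{sys} for $m\in M$ (Proposition~\ref{solve}). In Section~\ref{sec3} we turn the solution into an expansion of $f$ (Proposition~\ref{expand}), compute the density, and finish with two remarks.

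\section{A linear interpolation problem}
\label{sec2}

We write $\omega_n=\omega(|n|)$ and $v_n=(-1)^n\widehat f(n)$. The counting function $n_Q(t)$ of a set $Q\subset\mathbb R$ equals $\card(Q\cap[0,t))$ for $t\ge0$ and $-\card(Q\cap[t,0))$ for $t<0$.

The construction has one parameter, an integer $T\ge10$. The notation $X\lesssim Y$ means that $X\le CY$ with an \emph{absolute} constant $C$; in particular, $C$ does not depend on $T$. The constants in $O(\cdot)$ may depend on $T$, $\omega$, and $f$.

Fix the pattern
$$
p=(p_0,\dots,p_5)=(0,1,1,i,i,0).
$$
We call a set $M\subset T\mathbb Z$ \emph{good} if for every $m\in M$ we have
\begin{gather}
\Bigl|\frac{v_{m+j}}{\omega_m}-p_j\Bigr|\le\frac3T,\qquad 0\le j\le5,\label{g1}\\
\sum_{l\in M\setminus\{m\}}\frac{\omega_l}{(l-m)^2}\le\frac{\omega_m}T.\label{g2}
\end{gather}

\begin{lemma}
There is $c\in(0,1)$, depending only on $T$, such that almost surely there exists a good set $M$ with
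\begin{equation}
n_M(t)=ct+O(|t|^{4/5}),\qquad |t|\to\infty.
\label{count}
\end{equation}
\label{good}
\end{lemma}

\begin{proof}
The variables $\xi_n=(-1)^n\zeta_n=v_n/\omega_n$ are again independent standard Gaussians. Let
$$
S=\bigl\{m\in T\mathbb Z:\ |\xi_{m+j}-p_j|\le1/T\ \text{ for }0\le j\le5\bigr\}.
$$
The events $m\in S$, $m\in T\mathbb Z$, are independent and have the same probability $\theta=\theta(T)>0$. By the law of the iterated logarithm \cite[Section VIII.5]{F}, the number of successes in $N$ such trials is almost surely $\theta N+O(\sqrt{N\log\log N})$. Hence $S$ satisfies \eqref{count} with $c=\theta/T$.

Call an integer $n\ge1$ \emph{regular} if
$$
\omega(n-n^{3/4})\le(1+1/T)\,\omega(n+n^{3/4}).
$$
For large $N$ and $h=\lceil N^{3/4}\rceil$, telescoping and \eqref{om} give
$$
\prod_{n=h}^N\frac{\omega(n-h)}{\omega(n+h)}\le\Bigl(\frac{\omega(0)}{\omega(N+h)}\Bigr)^{2h}\le\Bigl(\frac{2N\omega(0)}\delta\Bigr)^{2h}.
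$$
Every factor on the left is at least $1$, and it exceeds $1+1/T$ if $n$ is not regular. So only $O(N^{3/4}\log N)$ integers in $[1,N]$ are not regular. Consequently, for any fixed $m_0\ge10$, the set
$$
M=\{m\in S:\ |m|\ge m_0,\ |m|\text{ is regular}\}
$$
still satisfies \eqref{count}.

Let $m\in M$. By regularity, $|\omega_l/\omega_m-1|\le1/T$ whenever $|l-m|\le|m|^{3/4}$. Together with $m\in S$, this gives \eqref{g1}. It also shows that the terms with $|l-m|\le|m|^{3/4}$ contribute at most $4\omega_m/T^2$ to the sum in \eqref{g2}. By the Cauchy--Schwarz inequality and \eqref{om}, the other terms contribute at most
$$
\Bigl(\sum_{l\in\mathbb Z}\omega_l^2\Bigr)^{1/2}\Bigl(\sum_{|k|>|m|^{3/4}}k^{-4}\Bigr)^{1/2}=O(|m|^{-9/8})=o(\omega_m),\qquad |m|\to\infty.
$$
Thus \eqref{g2} holds if $m_0$ is large enough.
\end{proof}

The rest of the construction is deterministic. To each $m\in M$ we attach the block $B_m=\{m+1,\dots,m+5\}$. The blocks are pairwise disjoint and do not meet $M$. From now on, $\sum_n$ stands for the block by block sum $\sum_{l\in M}\sum_{n\in B_l}$.

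\begin{proposition}
Let $T$ exceed a suitable absolute constant, and let $M$ be good. Then there is a real sequence $q=(q_n)_{n\in\mathbb Z}$, vanishing outside the blocks, such that $\|q\|_\infty\lesssim1/T$ and, for every $m\in M$,
\begin{equation}
\sum_{n\in B_m}q_n=0,\qquad \sum_nq_n\frac{v_n-v_m}{m-n}=v_m.
\label{eqs}
\end{equation}
\label{solve}
\end{proposition}

\begin{proof}
For $u=(u_0,\dots,u_5)\in\mathbb C^6$ consider the real-linear map between five-dimensional real spaces
$$
L_u:\mathbb R^5\to\mathbb R\times\mathbb C\times\mathbb C,\qquad
L_ux=\Bigl(\sum_{j=1}^5x_j,\ \sum_{j=1}^5x_ju_j,\ \sum_{j=1}^5x_j\frac{u_0-u_j}j\Bigr).
$$
If $L_px=0$, then the last two components give
$$
x_1+x_2=x_1+\frac{x_2}2=0,\qquad x_3+x_4=\frac{x_3}3+\frac{x_4}4=0,
$$
so $x_1=\dots=x_4=0$, and the first component gives $x_5=0$. Thus $L_p$ is invertible. By \eqref{g1} and continuity, for large $T$ the maps $L_{u(m)}$, where $u(m)=(v_{m+j}/\omega_m)_{j=0}^5$, $m\in M$, are invertible as well, and $\|L_{u(m)}^{-1}\|\lesssim1$.

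Given a bounded complex sequence $z=(z_m)_{m\in M}$, define $q$ on the blocks by
$$
(q_{m+1},\dots,q_{m+5})=L_{u(m)}^{-1}(0,0,z_m),\qquad m\in M.
$$
Then $q$ is real, it depends real-linearly on $z$, $\|q\|_\infty\lesssim\|z\|_\infty$, and
$$
\sum_{n\in B_m}q_n=\sum_{n\in B_m}q_nv_n=0,\qquad \sum_{n\in B_m}q_n\frac{v_n-v_m}{m-n}=\omega_mz_m.
$$
Let $l,m\in M$, $l\ne m$. The two vanishing sums over $B_l$ allow us to subtract $1/(m-l)$ from $1/(m-n)$. Since $|v_n|\le2\omega_l$ on $B_l$ and $|v_m|\le\omega_m$ by \eqref{g1}, we get
$$
\Bigl|\sum_{n\in B_l}q_n\frac{v_n-v_m}{m-n}\Bigr|
=\Bigl|\sum_{n\in B_l}\frac{q_n(v_n-v_m)(n-l)}{(m-n)(m-l)}\Bigr|
\lesssim\|z\|_\infty\frac{\omega_l+\omega_m}{(l-m)^2}.
$$
By \eqref{g2} and the inclusion $M\subset T\mathbb Z$, the sum of these bounds over $l\ne m$ is $\lesssim\|z\|_\infty\omega_m/T$. After division by $\omega_m$, the second equations in \eqref{eqs} therefore take the form
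$$
z+Kz=(v_m/\omega_m)_{m\in M},
$$
where $K$ is a real-linear operator on $\ell^\infty(M)$ with $\|K\|\lesssim1/T$. As $p_0=0$, the right-hand side has norm at most $3/T$. For large $T$ we have $\|K\|\le1/2$, and the Neumann series gives a solution with $\|z\|_\infty\le6/T$.
\end{proof}

\section{Approximation results}
\label{sec3}

We write $e_\lambda(t)=e^{i\lambda t}$ and normalize the norm in $L^2[-\pi,\pi]$ so that $\|e_0\|=1$.

\begin{proposition}
Let $T$ exceed a suitable absolute constant, let $f\in L^2[-\pi,\pi]$, and let $M$ be good. Then there are real numbers $\lambda_k$ with $|\lambda_k-k|\le1/5$ such that $(e_{\lambda_k})_{k\in\mathbb Z}$ is a Riesz basis of $L^2[-\pi,\pi]$ and the coefficients of $f$ in this basis vanish for all $k\in M$.
\label{expand}
\end{proposition}

\begin{proof}
Take $q$ from Proposition~\ref{solve} and put
$$
A(x)=1+\sum_n\frac{q_n}{x-n},\qquad A_k(x)=1+\sum_{n\ne k}\frac{q_n}{x-n},\quad k\in\mathbb Z.
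$$
Let $|x-k|\le1/5$. Since $q$ has zero sum over each block, a block $B_l$ with $|l-k|>10$ contributes $\lesssim\|q\|_\infty(l-k)^{-2}$ to $A_k(x)$ in absolute value. There remain at most $15$ terms, and in each of them $|x-n|\ge4/5$. Hence $A_k$ is continuous on $[k-1/5,k+1/5]$, and $|A_k-1|\lesssim1/T$ there.

For large $T$ we thus have $A_k\ge1/2$ on this interval and $|q_k|<1/10$. The function $q_k+(x-k)A_k(x)$ then takes opposite signs at the endpoints; let $\lambda_k$ be one of its zeros in the interval. We see that
\begin{equation}
\lambda_k=k\ \text{ if }q_k=0,\qquad\quad \lambda_k\notin\mathbb Z\ \text{ and }\ A(\lambda_k)=0\ \text{ if }q_k\ne0.
\label{zeros}
\end{equation}
In particular, for $m\in M$ we have $\lambda_m=m$ and $A(m)=A_m(m)\ge1/2$.

The basis property follows by the argument of Duffin and Eachus \cite{DE}. For a finitely supported sequence $(b_k)$,
\begin{align*}
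\Bigl\|\sum_kb_k(e_{\lambda_k}-e_k)\Bigr\|
&=\Bigl\|\sum_{s\ge1}\frac{(it)^s}{s!}\sum_kb_k(\lambda_k-k)^se_k\Bigr\|\\
&\le(e^{\pi/5}-1)\Bigl(\sum_k|b_k|^2\Bigr)^{1/2}.
\end{align*}
Since $e^{\pi/5}<2$, the map $e_k\mapsto e_{\lambda_k}$ extends to an isomorphism of $L^2[-\pi,\pi]$. So $(e_{\lambda_k})$ is a Riesz basis, and $f=\sum_{k\in\mathbb Z}a_ke_{\lambda_k}$ with $(a_k)\in\ell^2$.

Fix $m\in M$. By the Cauchy--Schwarz inequality,
$$
\Phi(g)=A(m)(-1)^m\widehat g(m)-\sum_n\frac{q_n(-1)^n\widehat g(n)}{m-n}
$$
is a bounded linear functional on $L^2[-\pi,\pi]$. The second equation in \eqref{eqs} says precisely that $\Phi(f)=0$. For $\lambda\in\mathbb R\setminus\mathbb Z$ we have $(-1)^n\widehat{e_\lambda}(n)=\frac{\sin\pi\lambda}{\pi(\lambda-n)}$ and
$$
\sum_n\frac{q_n}{(m-n)(\lambda-n)}=\frac{A(m)-A(\lambda)}{\lambda-m},
$$
whence
$$
\Phi(e_\lambda)=\frac{\sin\pi\lambda}\pi\cdot\frac{A(\lambda)}{\lambda-m}.
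$$
By \eqref{zeros}, $\Phi(e_{\lambda_k})=0$ if $q_k\ne0$. If $q_k=0$ and $k\ne m$, then $\Phi(e_{\lambda_k})=\Phi(e_k)=0$ by the definition of $\Phi$. Therefore
$$
0=\Phi(f)=a_m\Phi(e_m)=(-1)^mA(m)\,a_m,
$$
and $a_m=0$.
\end{proof}

Recall that disjoint intervals $I_j$ form a \emph{long} sequence if $|I_j|\to\infty$ and
$$
\sum_j\frac{|I_j|^2}{r_j^2}=\infty,\qquad\text{where } r_j=1+\dist(0,I_j).
$$
The density $D_{BM}(\Lambda)$ is the supremum of those $d$ for which some long sequence satisfies $\card(\Lambda\cap I_j)>d|I_j|$ for all $j$.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an absolute constant $T$ for which Propositions~\ref{solve} and~\ref{expand} hold. Take $c$ and $M$ from Lemma~\ref{good}, and set
$$
\varepsilon=c/2,\qquad \Lambda=\{\lambda_k:k\in\mathbb Z\setminus M\}.
$$
By Proposition~\ref{expand}, $f$ has the required expansion, and $(e_\lambda)_{\lambda\in\Lambda}$, being a part of a Riesz basis, is a Riesz basis of its closed span. Since $|\lambda_k-k|\le1/5$, it follows from \eqref{count} that
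\begin{equation}
n_\Lambda(t)=(1-c)t+O(1+|t|^{4/5}),\qquad t\in\mathbb R.
\label{lam}
\end{equation}
Hence $D(\Lambda)=1-c$, and the intervals $[2^j,2^{j+1})$ show that $D_{BM}(\Lambda)\ge1-c$.

Conversely, let $d>1-c$, and let $I_j$ be disjoint intervals with $\card(\Lambda\cap I_j)>d|I_j|$. By \eqref{lam}, $|I_j|=O((r_j+|I_j|)^{4/5})$, and so $|I_j|=O(r_j^{4/5})$. In particular, $1+|x|=O(r_j)$ on $I_j$, and
$$
\frac{|I_j|^2}{r_j^2}=O\bigl(|I_j|\,r_j^{-6/5}\bigr)=O\Bigl(\int_{I_j}\frac{dx}{(1+|x|)^{6/5}}\Bigr).
$$
These integrals have a finite sum, so the sequence $(I_j)$ is not long. Thus $D_{BM}(\Lambda)=D(\Lambda)=1-c<1-\varepsilon$.
\end{proof}

Neither of the following remarks is needed for Theorem~\ref{main}.

\begin{remark}\rm
As in \cite[Theorem 9]{BBK}, the set $\Lambda$ is the zero set of a real entire function of the Cartwright class. This follows from \eqref{lam} by the standard computation, compare \cite[Lemma 5]{BBK}. Namely, $\lambda_0=0$, and we put
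$$
V(z)=z\lim_{R\to\infty}\prod_{\lambda\in\Lambda,\ 0<|\lambda|<R}\Bigl(1-\frac z\lambda\Bigr),\qquad \rho(t)=n_{\Lambda\setminus\{0\}}(t)-(1-c)t.
$$
For $|\operatorname{Im}z|\ge1$, integration by parts gives
$$
\log\Bigl|\frac{V(z)}z\Bigr|-\pi(1-c)|\operatorname{Im}z|=\operatorname{Re}\int_{\mathbb R}\frac{z\rho(t)\,dt}{t(z-t)}=O(|z|^{5/6}).
$$
Since the zeros are real, $|V(x+iy)|\le|V(x+i)|$ for $|y|\le1$. Hence $V$ has exponential type $\pi(1-c)$, and $\int_{\mathbb R}(1+x^2)^{-1}\log^+|V(x)|\,dx<\infty$.
\end{remark}

\begin{remark}\rm
The lower bound in \eqref{om} can be relaxed to $x^\beta\omega(x)\ge\delta$ with $1\le\beta<3/2$, without changing $\varepsilon$. It suffices to replace the exponents $3/4$ and $4/5$ in the proof by $\alpha$ and $\gamma$, where $2\beta/3<\alpha<\gamma<1$. On the other hand, our $\varepsilon$ is very small, and the argument does not determine its best value, about which a question is raised in \cite{BBK}.
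\end{remark}

\begin{thebibliography}{9}

\bibitem{AA} A.~C.~Antoulas, B.~D.~O.~Anderson, \emph{On the scalar rational interpolation problem}, IMA J. Math. Control Inform. \textbf{3} (1986), 61--88.

\bibitem{BBB} A.~Baranov, Yu.~Belov, A.~Borichev, \emph{Hereditary completeness for systems of exponentials and reproducing kernels}, Adv. Math. \textbf{235} (2013), 525--554.

\bibitem{BBK} Yu.~Belov, A.~Borichev, A.~Kuznetsov, \emph{Exponential approximation and meromorphic interpolation}, Algebra i Analiz \textbf{37} (2025), no.~3, 1--21; arXiv:2412.20224. Statement numbers refer to the arXiv version.

\bibitem{BM} A.~Beurling, P.~Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. \textbf{118} (1967), 79--93.

\bibitem{DE} R.~J.~Duffin, J.~J.~Eachus, \emph{Some notes on an expansion theorem of Paley and Wiener}, Bull. Amer. Math. Soc. \textbf{48} (1942), 850--855.

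\bibitem{F} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed., Wiley, New York, 1968.

\bibitem{PPD} M.~Petz, G.~Plonka, N.~Derevianko, \emph{Exact reconstruction of sparse non-harmonic signals from Fourier coefficients}, arXiv:2011.13346.

\bibitem{SW} C.~Schneider, W.~Werner, \emph{Some new aspects of rational interpolation}, Math. Comp. \textbf{47} (1986), 285--299.

\bibitem{Y} R.~M.~Young, \emph{An Introduction to Nonharmonic Fourier Series}, Academic Press, New York, 1980.

\end{thebibliography}

\end{document}
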